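\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\ax}[1]{\textbf{#1}}
\newcommand{\axiom}[1]{\par\smallskip\noindent\textbf{#1.}\ }
\newcommand{\done}[1]{\hfill\mbox{$\diamond$ Claim~\ref{#1}}\par\medskip}

\begin{document}

\title{Immunity to Coalitional Manipulation and the Shapley Value:\\ A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basteck and Huettner (2023) state that, unless there are exactly two players, only the Shapley value satisfies efficiency, symmetry, null player, weak coalitional monotonicity, and reallocation-proofness. As stated, this is false. We give a short proof of the exact result: a rule satisfies the five axioms if and only if it is the Shapley value on games whose grand coalition has nonzero worth, and a fixed nonnegative multiple of the Shapley value on all other games. Requiring dummy player, continuity, or aggregate monotonicity restores uniqueness. The proof reduces the problem to Young's induction, and it is the same for the unrestricted and the superadditive domain. It also identifies all rules that remain when null player is dropped.
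\end{abstract}

\section{Introduction}

The Shapley value \citep{shapley} is used to divide joint costs \citep{shubik} and to attribute predictions to the features of a model \citep{lundberg}. In such applications, a group may be able to influence how the game is reported. \citet{BH} ask which allocation rules make this unprofitable. Their main result (Theorem~2) says that, for $|N|\neq2$, the Shapley value is singled out by
\begin{itemize}
\item reallocation-proofness (a coalition gains nothing by shifting worth among its subcoalitions),
\item weak coalitional monotonicity (a coalition gains nothing by lowering its own worth; \citealp{zhou}),
\item efficiency, null player, and symmetry,
\end{itemize}
both among all games and among superadditive games. Their proof, the only one we know of, consists of eight claims, an induction, and a second induction for the superadditive domain.

This statement cannot be proved at full strength, because it has a counterexample on both domains: pay everybody zero if the grand coalition has worth zero, and use the Shapley value otherwise. We prove the strongest conclusion that the five axioms support. They force the Shapley value whenever $v(N)\neq0$, and they determine the rule up to one nonnegative constant when $v(N)=0$.

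The proof rests on one construction. We fix the worth $c$ of the grand coalition and extend the rule from the games of worth $c$ to all games, in such a way that each payoff depends on own marginal contributions alone. Three short claims show that the extended payoffs add up to an affine function of $v(N)$. This is all that the induction of \citet{young} needs. No special class of games has to be solved first, and superadditivity requires no separate argument.

Several ingredients are borrowed. Deriving Cauchy's equation from reallocations among three or more agents is a familiar technique \citep{moulin,JMS}. From \citet{BH} we take the passage to constrained marginality, the use of additive games to adjust $v(N)$, and the idea in their Claim~7 of comparing the unanimity games of $N$ and $N\setminus\{i\}$ while a stand-alone worth grows without bound. We add the extension, which lets these ideas act on all games at once, and the exact classification. Everything we use is proved below, apart from textbook facts about unanimity games and the Shapley formula.

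Section~\ref{sec.problem} presents the counterexample and the axioms, and Section~\ref{sec.result} the corrected theorem. Section~\ref{sec.young} relates it to earlier characterizations, and Section~\ref{sec.conclusion} concludes. The proofs are in the appendix.

\section{Problem formulation}\label{sec.problem}

We begin with an example that shows what the axioms leave open, and then turn to the definitions.

\subsection{An example with three players}

Three divisions of a firm operate without synergies and earn $1$, $-1$, and $0$. The Shapley value pays each division its own earnings. Now consider the rule that pays zero to all divisions whenever the firm breaks even, and follows the Shapley value otherwise. Here it pays $(0,0,0)$.

The first division would like to move the firm away from breaking even, but the manipulations under study do not allow this. An internal reallocation preserves the worth of the firm, and so does underreporting the worth of a proper subcoalition. Only the grand coalition can change that worth, and underreporting merely lowers its total payoff. The rule is therefore as immune as the Shapley value.

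\subsection{Games and allocation rules}

Let $N$ be a finite set of $n\geq1$ players. We write $i$ for $\{i\}$. A game is a map $v\colon2^N\to\R$ with $v(\varnothing)=0$. It is superadditive if $v(S\cup T)\geq v(S)+v(T)$ for disjoint $S,T$. Throughout, $\V$ is either the set of all games or the set of all superadditive games, and the axioms range over games in $\V$.

The marginal contributions of player $i$ are $\partial_iv(S)=v(S\cup i)-v(S)$ for $S\subseteq N\setminus i$. Player $i$ is null if $\partial_iv=0$. Players $i$ and $j$ are symmetric if $v(S\cup i)=v(S\cup j)$ for all $S\subseteq N\setminus\{i,j\}$. An allocation rule is a map $\varphi\colon\V\to\R^N$. The Shapley value and the equal division value are
\begin{equation}\label{eq.sh}
\Sh_i(v)=\sum_{S\subseteq N\setminus i}\frac{|S|!\,(n-1-|S|)!}{n!}\,\partial_iv(S),
\qquad \ED_i(v)=\frac{v(N)}{n}.
\end{equation}
Both satisfy the first two of the following axioms, and $\Sh$ also satisfies the third.

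\axiom{Efficiency, E} $\sum_{i\in N}\varphi_i(v)=v(N)$.
\axiom{Symmetry, S} If $i$ and $j$ are symmetric in $v$, then $\varphi_i(v)=\varphi_j(v)$.
\axiom{Null Player, N} If $i$ is null in $v$, then $\varphi_i(v)=0$.

\subsection{Axioms against manipulation}

The two immunity axioms are those of \citet{BH}. Each applies to every coalition $M\subseteq N$.

\axiom{Reallocation-proofness, R} If $v(M)=w(M)$, and
\[
v(S\cup T)-v(S)=w(S\cup T)-w(S)\quad\text{for all }S\subseteq M,\ T\subseteq N\setminus M,
\]
then $\sum_{i\in M}\varphi_i(v)\geq\sum_{i\in M}\varphi_i(w)$.

\axiom{Weak Coalitional Monotonicity, W} If $v(M)\geq w(M)$, and $v(S)=w(S)$ for all $S\neq M$, then $\sum_{i\in M}\varphi_i(v)\geq\sum_{i\in M}\varphi_i(w)$.

\smallskip
The premise of \ax{R} implies $v(N)=w(N)$, as one sees from $S=M$ and $T=N\setminus M$. So does the premise of \ax{W} for $M\neq N$, while \ax{W} for $M=N$ follows from \ax{E}. Hence, for an efficient rule, \emph{the axioms impose no link between games with different worths of the grand coalition}.

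\section{Immunity determines the Shapley value except at zero worth}\label{sec.result}

The following theorem replaces Theorem~2 of \citet{BH}.

\begin{theorem}\label{thm.main}
Let $n\neq2$. An allocation rule $\varphi$ satisfies symmetry (\ax{S}), null player (\ax{N}), efficiency (\ax{E}), weak coalitional monotonicity (\ax{W}), and reallocation-proofness (\ax{R}) if and only if there is a constant $\kappa\geq0$ such that, for all $v\in\V$,
\[
\varphi(v)=\begin{cases}\Sh(v)&\text{if }v(N)\neq0,\\ \kappa\,\Sh(v)&\text{if }v(N)=0.\end{cases}
\]
\end{theorem}

For $n\geq3$, every $\kappa\neq1$ gives a rule other than the Shapley value. The original statement does hold if $\V$ is cut down to its games with $v(N)\neq0$, or to those with $v(N)>0$. Indeed, a rule on such a domain retains the five axioms when it is extended to $\V$ by the Shapley value, so Theorem~\ref{thm.main} applies. On the whole of $\V$, one further requirement suffices.

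\begin{corollary}\label{cor.repair}
Let $n\neq2$. The Shapley value is the only allocation rule that satisfies \ax{S}, \ax{N}, \ax{E}, \ax{W}, \ax{R}, and at least one of the following:
\begin{itemize}
\item[(a)] dummy player: if $\partial_iv$ is constant, then $\varphi_i(v)=v(i)$;
\item[(b)] continuity of $\varphi$;
\item[(c)] aggregate monotonicity \citep{megiddo}: raising $v(N)$ alone lowers no payoff.
\end{itemize}
\end{corollary}

By (a), the original theorem becomes true when null player is replaced by dummy player. By (c), it also becomes true when \ax{W} is strengthened to coalitional monotonicity, which asks that no individual member of $M$ lose when $v(M)$ rises. The latter variant is mentioned in a footnote of \citet{BH}.

\section{Comparison to earlier characterizations}\label{sec.young}

\citet{young} characterizes the Shapley value on both domains by \ax{E}, \ax{S}, and the first of the next two axioms; see \citet{pinter} for another proof on the unrestricted domain. The second axiom is due to \citet{BH}.

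\axiom{Marginality, M} If $\partial_iv=\partial_iw$, then $\varphi_i(v)=\varphi_i(w)$.
\axiom{Constrained Marginality, CM} If $\partial_iv=\partial_iw$ and $v(N)=w(N)$, then $\varphi_i(v)=\varphi_i(w)$.

\begin{lemma}[\citealp{BH}]\label{lem.cm}
For an efficient allocation rule, \ax{R} and \ax{CM} are equivalent.
\end{lemma}

Thus, Theorem~\ref{thm.main} also corrects their Theorem~4, which has \ax{CM} in place of \ax{R}. We obtain Theorem~\ref{thm.main} from a more general result that does not assume null player.

\begin{theorem}\label{thm.general}
Let $n\neq2$. An allocation rule $\varphi$ satisfies symmetry (\ax{S}), efficiency (\ax{E}), weak coalitional monotonicity (\ax{W}), and constrained marginality (\ax{CM}) if and only if there are numbers $\kappa_c\geq0$, $c\in\R$, such that
\begin{equation}\label{eq.family}
\varphi(v)=\kappa_c\,\Sh(v)+(1-\kappa_c)\,\ED(v)\qquad\text{for all }v\in\V\text{ with }v(N)=c.
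\end{equation}
\end{theorem}

Null player pins down $\kappa_c$ by forbidding any admixture of equal division. At $c=0$ equal division pays nothing, so $\kappa_0$ stays free.

Rules with a constant weight are well known. \citet{GMS} obtain all real weights from \ax{E}, \ax{S}, linearity, and null player neutrality, which on the unrestricted domain is a restatement of \ax{CM}. Weights in $[0,1]$ give the egalitarian Shapley values of \citet{joosten}. The closest predecessor of Theorem~\ref{thm.general} is their characterization by \citet{CH}, which uses the following axiom of \citet{BFJ} and does not assume linearity.

\axiom{Weak Monotonicity, M$^-$} If $\partial_iv\geq\partial_iw$ and $v(N)\geq w(N)$, then $\varphi_i(v)\geq\varphi_i(w)$.

\begin{corollary}\label{cor.ch}
Let $n\neq2$. An allocation rule $\varphi$ satisfies \ax{S}, \ax{E}, and \ax{M$^-$} if and only if $\varphi=\alpha\,\Sh+(1-\alpha)\,\ED$ for some $\alpha\in[0,1]$.
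\end{corollary}

On the unrestricted domain, this is the theorem of \citet{CH}. \citet{BH} remark that they see no way to carry its proof over to superadditive games. Corollary~\ref{cor.ch} covers that domain as well.

\section{Concluding remarks}\label{sec.conclusion}

Immunity to coalitional manipulation constrains an efficient rule separately at each worth of the grand coalition. This explains the exception at zero, and it also suggests the proof, which treats one worth at a time.

The uniqueness argument invokes \ax{R} and \ax{W} only for coalitions of $n-1$ players. Of the domain, it needs only the null game and the closure property~\eqref{eq.domain} below, so it applies to convex games too. It does use arbitrarily negative stand-alone worths, and we make no claim about domains of nonnegative games.

\appendix
\section{Appendix}

\subsection{Additional notation}

For nonempty $T\subseteq N$, the unanimity game $u_T$ has $u_T(S)=1$ if $T\subseteq S$, and $u_T(S)=0$ otherwise. Every game has a unique expansion $v=\sum_{T\neq\varnothing}d^v(T)\,u_T$, whose coefficients are called dividends. Adding a multiple of $u_T$ leaves $\partial_iv$ unchanged for $i\notin T$. Since $u_T$ is superadditive and $u_i$ is additive, both domains satisfy
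\begin{equation}\label{eq.domain}
v\in\V\quad\Rightarrow\quad v+tu_i\in\V\ \text{ and }\ v+\lambda u_T\in\V\qquad(t\in\R,\ \lambda\geq0).
\end{equation}
All games constructed below lie in $\V$ for this reason.

\subsection{Proofs}

For $n=1$, efficiency gives $\varphi=\Sh=\ED$, and all results are immediate. We therefore let $n\geq3$.

\subsubsection{Proof of Lemma~\ref{lem.cm}}

Assume \ax{E} and \ax{R}, and let $\partial_iv=\partial_iw$ and $v(N)=w(N)$. Then $v(N\setminus i)=w(N\setminus i)$, so \ax{R} applies to $M=N\setminus i$ in both directions. This coalition receives the same total in $v$ and $w$, and by \ax{E} so does $i$.

Assume \ax{E} and \ax{CM}, and let $v,w,M$ satisfy the premise of \ax{R}. Then $v(N)=w(N)$. For $j\notin M$, subtracting the premise for $(S,T)$ from that for $(S,T\cup j)$ shows $\partial_jv=\partial_jw$. By \ax{CM}, all payoffs outside $M$ are unchanged, and by \ax{E} so is the total of $M$. \hfill$\square$

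\subsubsection{Proof of Theorem~\ref{thm.general}}

A rule of the form~\eqref{eq.family} inherits \ax{E}, \ax{S}, and \ax{CM} from $\Sh$ and $\ED$. For $M=N$, \ax{W} follows from \ax{E}. For $M\neq N$, raising $v(M)$ changes neither $c$ nor $\ED$, and by~\eqref{eq.sh} it raises $\Sh_i$ for each $i\in M$. As $\kappa_c\geq0$, \ax{W} holds.

Conversely, let $\varphi$ satisfy the four axioms, and fix $c\in\R$. For every $v\in\V$, define
\[
f_i(v)=\varphi_i(w),\qquad\text{where $w\in\V$ is any game with }w(N)=c\text{ and }\partial_iw=\partial_iv .
\]
One such game is $w=v+(c-v(N))u_k$ for any $k\neq i$, and by \ax{CM} the choice of $w$ is irrelevant. By construction, $f$ satisfies \ax{M} and agrees with $\varphi$ whenever $v(N)=c$. It also satisfies \ax{S}: if $i$ and $j$ are symmetric in $v$, take $k\notin\{i,j\}$; then the same $w$ serves for both players, and they are symmetric in $w$.

\begin{claim}\label{cl.mon}
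$f_i(v+\lambda u_N)\geq f_i(v)$ for all $v\in\V$, $i\in N$, and $\lambda\geq0$.
\end{claim}

By \ax{M}, we may add a multiple of $u_k$, $k\neq i$, to $v$ and so assume $v(N)+\lambda=c$. The games $v+\lambda u_N$ and $v+\lambda u_{N\setminus i}$ then both give $N$ the worth $c$. They differ only at $N\setminus i$, where the second is larger by $\lambda$. Hence \ax{W} for $N\setminus i$ and \ax{E} yield
\[
f_i(v+\lambda u_N)=\varphi_i(v+\lambda u_N)\geq\varphi_i(v+\lambda u_{N\setminus i})=f_i(v).
\]
\done{cl.mon}

\begin{claim}\label{cl.add}
There is an additive function $A\colon\R\to\R$ such that $f_i(v+tu_i)-f_i(v)=A(t)$ for all $v\in\V$, $i\in N$, and $t\in\R$.
\end{claim}

Denote the left-hand side by $g_i(v,t)$.

\emph{It does not depend on $i$.} Let $i,j,k$ be distinct. Adding a multiple of $u_k$ to $v$ changes neither $g_i$ nor $g_j$, so assume $v(N)+t=c$. Then $f$ distributes $c$ in both $v+tu_i$ and $v+tu_j$. Cancelling the payoffs of the other players by \ax{M} leaves
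\[
f_i(v+tu_i)+f_j(v)=f_i(v)+f_j(v+tu_j).
\]
Thus $g_i=g_j$, and we write $g$ for this common function.

\emph{It is additive in $t$.} For $T\neq N$, we can evaluate $g$ at a player outside $T$. By \ax{M},
\begin{equation}\label{eq.inv}
g(v+\lambda u_T,t)=g(v,t)\qquad\text{whenever }v,\,v+\lambda u_T\in\V.
\end{equation}
In particular, $g(v,s+t)=g(v,s)+g(v+su_i,t)=g(v,s)+g(v,t)$.

\emph{It does not depend on $v$.} Let $\lambda\geq0$. Claim~\ref{cl.mon}, applied to $v+mtu_i$, and additivity give
\[
f_i(v+\lambda u_N)+m\,g(v+\lambda u_N,t)\ \geq\ f_i(v)+m\,g(v,t)\qquad\text{for all }m\in\mathbb{Z}.
\]
The two coefficients of $m$ must be equal, so~\eqref{eq.inv} also holds for $T=N$ and $\lambda\geq0$. Hence raising a dividend never changes $g$. Any two games $v,w\in\V$ can be raised to the same game, namely the one with dividends $\max\{d^v(T),d^w(T)\}$. Therefore $g(v,t)=g(w,t)$. \done{cl.add}

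\begin{claim}\label{cl.sum}
There is $\kappa_c\geq0$ such that $\sum_{i\in N}f_i(v)=\kappa_c\,v(N)+(1-\kappa_c)\,c$ for all $v\in\V$.
\end{claim}

Let $t=v(N)-c$ and $k\in N$. In $v-tu_k$, the payoffs under $f$ sum to $c$. Adding $tu_k$ changes only the payoff of $k$, and changes it by $A(t)$. Thus
\[
\sum_{i\in N}f_i(v)=c+A\bigl(v(N)-c\bigr).
\]
By Claim~\ref{cl.mon}, this sum does not fall when $\lambda u_N$ with $\lambda\geq0$ is added to $v$, so $A$ is nondecreasing. Additivity gives $A(t)=A(1)\,t$ for rational $t$, and monotonicity extends this to real $t$. Put $\kappa_c=A(1)\geq0$. \done{cl.sum}

Now let $\psi_i(v)=f_i(v)-\kappa_c\,\Sh_i(v)-(1-\kappa_c)\,c/n$. The rule $\psi$ satisfies \ax{M} and \ax{S}, and its payoffs sum to zero by Claim~\ref{cl.sum}. We show $\psi=0$ by Young's induction, raising dividends so as to stay in $\V$.

Fix $K\in\R$ and consider the games $v\in\V$ whose dividends are all at most $K$. Call a nonempty coalition $T$ \emph{low} if $d^v(T)<K$, and induct on the number of low coalitions. If player $i$ lies outside some low $T$, then \ax{M} and the induction hypothesis give
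\[
\psi_i(v)=\psi_i\bigl(v+(K-d^v(T))\,u_T\bigr)=0.
\]
The remaining players (all players, in the base case) belong to every low coalition. Any two of them are symmetric, since each coalition containing exactly one of the two has dividend $K$. Their payoffs are therefore equal and sum to zero, so they vanish too.

As $K$ was arbitrary, $\psi=0$ on $\V$. On games with $v(N)=c$ we have $f=\varphi$, which gives~\eqref{eq.family}. \hfill$\square$

\subsubsection{Proof of Theorem~\ref{thm.main}}

By Lemma~\ref{lem.cm} and Theorem~\ref{thm.general}, the rules satisfying \ax{S}, \ax{E}, \ax{W}, and \ax{R} are exactly those in~\eqref{eq.family}. Such a rule pays a null player $(1-\kappa_c)\,c/n$ when $v(N)=c$. For each $c$, the game $cu_k\in\V$ has this worth and has a null player. So \ax{N} holds if and only if $\kappa_c=1$ for all $c\neq0$. For $c=0$, \eqref{eq.family} reads $\varphi(v)=\kappa_0\,\Sh(v)$. \hfill$\square$

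\subsubsection{Proof of Corollary~\ref{cor.repair}}

By~\eqref{eq.sh}, the Shapley value satisfies (a), (b), and (c). Let $\varphi$ be as in Theorem~\ref{thm.main}, and let $z=u_i-u_j$ with $i\neq j$. Then
\[
\varphi_i(\pm z)=\pm\kappa,\qquad \varphi_i(\pm z+\varepsilon u_N)=\pm1+\varepsilon/n\quad\text{for }\varepsilon>0.
\]
Property (a) gives $\kappa=1$ directly, and (b) gives it as $\varepsilon\to0$. Property (c) gives $\pm1+\varepsilon/n\geq\pm\kappa$ for both signs and all $\varepsilon>0$, so again $\kappa=1$. \hfill$\square$

\subsubsection{Proof of Corollary~\ref{cor.ch}}

Both $\Sh$ and $\ED$ satisfy the three axioms, and hence so do their convex combinations. Conversely, \ax{M$^-$} implies \ax{CM}. It also implies \ax{W}, because raising $v(M)$ lowers neither $v(N)$ nor any marginal contribution of a member of $M$. So $\varphi$ has the form~\eqref{eq.family}. For $c>c'$ and $i\neq k$, apply \ax{M$^-$} to player $i$ in the games $tu_i+(c-t)u_k$ and $tu_i+(c'-t)u_k$:
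\[
\kappa_c\,t+(1-\kappa_c)\,c/n\ \geq\ \kappa_{c'}\,t+(1-\kappa_{c'})\,c'/n\qquad\text{for all }t\in\R.
\]
Thus all $\kappa_c$ equal one number $\alpha\geq0$, and $(1-\alpha)(c-c')\geq0$ gives $\alpha\leq1$. \hfill$\square$

\subsection{The counterexample}

The rule of Section~\ref{sec.problem} is~\eqref{eq.family} with $\kappa_0=0$ and $\kappa_c=1$ for $c\neq0$. It satisfies \ax{E}, \ax{S}, \ax{W}, and \ax{CM} by the first paragraph of the proof of Theorem~\ref{thm.general}, and hence \ax{R} by Lemma~\ref{lem.cm}. It satisfies \ax{N} because each payoff is zero or the Shapley payoff. In the additive, hence superadditive, game $u_i-u_j$, it pays player $i$ zero, whereas the Shapley value pays~$1$.

The gap in the argument of \citet{BH} can be seen in their Claim~6. For additive games with average stand-alone worth $\mu$, they infer that a linear function of the own worth is the identity because it maps $\mu$ to $\mu$. This inference requires $\mu\neq0$. In addition, their Claim~3 applies \ax{W} to two additive games that differ at every coalition containing a given player, a comparison that \ax{W} does not cover. The proof above relies on neither claim.

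\end{document}
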